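\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}

\newcommand{\ddbar}{\overline\partial}
\newcommand{\pr}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\Lie}{\mathcal L}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{ass}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the $S^1$-equivariant index theorem and Morse inequalities]
{A short proof of the $S^1$-equivariant index theorem and Morse inequalities on complex manifolds with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

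\begin{abstract}
Let $\ol M$ be a compact complex manifold with boundary $X$, carrying a holomorphic $S^1$-action which is transversal on $X$. Integrating Cartan's formula along the complexified action, we show that for large $m$, restriction to $X$ identifies the $m$-th Fourier components of the Dolbeault cohomology of $\ol M$ and of the Kohn--Rossi cohomology of $X$. This gives a short proof of the index theorem and the Morse inequalities of Hsiao, Huang, Li and Shao, with no use of the $\ddbar$-Neumann problem. When the action on $X$ is not free, their index formula needs additional terms. We supply these and show by an example that they cannot be omitted.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main results}

\subsection{Introduction}
Let $\ol M$ be a compact complex manifold of dimension $n$ with smooth connected boundary $X$. Its Dolbeault cohomology is in general infinite dimensional. Hsiao, Huang, Li and Shao~\cite{HHLS} found that if $\ol M$ carries a holomorphic $S^1$-action which is transversal on $X$, then each Fourier component $H^q_m(\ol M)$ is finite dimensional, whatever the Levi form is. Their two main results are an index formula and Morse inequalities for these spaces as $m\to+\infty$.

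The proof in~\cite{HHLS} starts by solving an equivariant $\ddbar$-Neumann problem. A Poisson operator and its symbol calculus then identify $H^q_m(\ol M)$ with the cohomology of a pseudodifferential complex $\hat\ddbar_\beta$ on $X$. This complex agrees with the tangential Cauchy--Riemann complex $\ddbar_b$ only to leading order. So a homotopy argument is needed for the index, and the proof of the Morse inequalities for $\ddbar_b$ by Hsiao and Li~\cite{HL} has to be carried over to $\hat\ddbar_\beta$ through estimates comparing all powers of the two Laplacians.

We show that these steps can be omitted, because the restriction map itself is an isomorphism
\begin{equation}\label{e-iso}
H^q_m(\ol M)\cong H^q_{b,m}(X),\qquad m\gg1,
\end{equation}
onto the Fourier component of the Kohn--Rossi cohomology. The reason is as follows. Let $T$ generate the action, let $J$ be the complex structure, and put $V=JT$, $W=V-iT$. On the $m$-th Fourier component, Cartan's formula reads
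\begin{equation}\label{e-cartan}
\ddbar\,\iota_W+\iota_W\ddbar=\Lie_V+m,
\end{equation}
where $\iota$ is contraction and $\Lie$ is the Lie derivative. The right side is an ordinary differential operator along the flow of $V$, which enters $M$ through $X$. We invert it by integrating along the flow. The integral converges once $e^{-mt}$ beats the growth of the flow, and this is the only place where \eqref{e-iso} needs $m$ to be large. The proof takes one page (Section~\ref{s-red}).

After \eqref{e-iso}, both theorems concern the closed orbifold $X/S^1$. For the index we quote Kawasaki's Riemann--Roch theorem~\cite{Ka}, at the point where~\cite{HHLS} quotes the index theorem of Cheng, Hsiao and Tsai~\cite{CHT}. Demailly's Morse inequalities~\cite{De} are known on $X/S^1$ by~\cite{HL} and by Puchol~\cite{Pu}. We nevertheless include a short proof, so that only standard elliptic theory is assumed for this part.

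\begin{remark}\label{r-corr}
The index formula of~\cite[Theorems 1.4 and 1.8]{HHLS} is correct when the action on $X$ is free, but it is false in the generality stated there; see Example~\ref{ex}. The equality of the Euler characteristics of $\ol M$ and $X$ obtained in~\cite{HHLS} is always true. The error lies in the formula on $X$ taken from~\cite{CHT}, which omits the contributions of the exceptional orbits. The authors of~\cite{CHT} mention a flaw in that work in~\cite{CHT2}, where their index formula for $\mathbb C^*$-actions does contain such contributions. Theorem~\ref{t-index} below is the corrected statement, under the unchanged hypotheses of~\cite{HHLS}.
\end{remark}

Our tools have a long history. The description of $\ddbar_b$ as a quotient of $\ddbar$ is due to Kohn and Rossi~\cite{KR}. Integrating Cartan's formula along a flow is the usual proof of the Poincar\'e lemma; see Klemyatin~\cite{Kl} for Cartan formulas applied to Dolbeault cohomology on closed manifolds. For K\"ahler manifolds, weight spaces of Dolbeault cohomology were compared with the cohomology of a quotient by Braverman~\cite{Br} and Wu~\cite{Wu}, among others. Sections~\ref{s-scal} and~\ref{s-morse} are a resolvent version of Bismut's trace argument~\cite{Bi}, combined with Berman's scaling~\cite{Be}; compare also~\cite{Chi,HL,Pu}.

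\subsection{Main results}
Let $M=\{\rho<0\}$ be a relatively compact open subset of a complex manifold $M'$ of dimension $n$, with connected boundary $X=\{\rho=0\}$. Here $\rho$ is smooth and $d\rho\neq0$ on $X$. Let $S^1$ act holomorphically on $M'$, with generator $T$. We keep the hypotheses of~\cite{HHLS}.

\begin{ass}\label{a-main}
The function $\rho$ is $S^1$-invariant, $(JT)\rho<0$ on $X$, and some point of $X$ has trivial stabilizer.
\end{ass}

The second condition expresses the transversality $\mathbb CTX=\mathbb CT\oplus T^{1,0}X\oplus T^{0,1}X$ and fixes the direction of the action.

Let $E$ be a holomorphic vector bundle of rank $r$ on $M'$, to which the action lifts by holomorphic bundle maps. An $E$-valued form $u$ has \emph{weight} $m$ if $\Lie_Tu=imu$. We denote by $H^q_m(\ol M,E)$ the cohomology of $\ddbar$ on the $(0,q)$ forms of weight $m$ which are smooth on $\ol M$. We denote by $H^q_{b,m}(X,E)$ the cohomology of $\ddbar_b$ on the smooth $(0,q)$ forms of weight $m$ on $X$. Throughout, $c\geq0$ is the growth rate of the flow of $JT$ defined in \eqref{e-growth}.

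\begin{theorem}\label{t-res}
Under Assumption~\ref{a-main}, for every integer $m>c$ and every $q=0,\ldots,n$, restriction to $X$ induces an isomorphism $H^q_m(\ol M,E)\cong H^q_{b,m}(X,E)$. In particular, $H^n_m(\ol M,E)=0$.
\end{theorem}

Let $\omega_0$ be the real one form on $X$ which annihilates $T^{1,0}X$ and satisfies $\omega_0(T)=-1$. For $g\in S^1$, let $X^g$ be the fixed point set of $g$ in $X$; it is empty for all but finitely many $g$. Over $X^g$ we have a $g$-invariant splitting $T^{1,0}X=T^{1,0}X^g\oplus N_g$. We orient $X^g$ by $-\omega_0$ and the complex structure. Curvatures $\Theta$, and the tangential Todd and Chern character forms $\mathrm{Td_b}$ and $\mathrm{ch_b}$, are taken for rigid connections, that is, invariant connections with $\nabla_T=\Lie_T$. Define polynomials in $m$ by
\[
P_g(m)=\frac1{2\pi}\int_{X^g}
\frac{\mathrm{Td_b}(T^{1,0}X^g)\wedge\Tr\bigl(g\,e^{\frac i{2\pi}\Theta^E}\bigr)}
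{\det\bigl(1-g^{-1}e^{-\frac i{2\pi}\Theta^{N_g}}\bigr)}
\wedge e^{-m\frac{d\omega_0}{2\pi}}\wedge(-\omega_0),
\]
where $g$ acts on the fibers of $E$ in the numerator and on those of $N_g$ in the denominator.

\begin{theorem}\label{t-index}
Under Assumption~\ref{a-main}, for every integer $m>c$,
\begin{equation}\label{e-index}
\begin{split}
\sum_{j=0}^{n-1}(-1)^j\dim H^j_m(\ol M,E)
={}&\frac1{2\pi}\int_X\mathrm{Td_b}(T^{1,0}X)\wedge\mathrm{ch_b}(E)\wedge e^{-m\frac{d\omega_0}{2\pi}}\wedge(-\omega_0)\\
&+\sum_{g\neq1}g^mP_g(m).
\end{split}
\end{equation}
\end{theorem}

The formula of~\cite{HHLS} is \eqref{e-index} without the last sum. It therefore holds for all large $m$ exactly when the polynomials $P_g$, $g\neq1$, vanish, and in particular when the action on $X$ is free.

Let $X(q)$ be the set of points where the Levi form $-\frac1{2i}d\omega_0(Z,\ol Z)$, $Z\in T^{1,0}X$, has $q$ negative and $n-1-q$ positive eigenvalues. Put
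\[
I_q=\frac1{(n-1)!\,(2\pi)^n}\int_{X(q)}(-1)^{n+q}(d\omega_0)^{n-1}\wedge\omega_0 .
\]
The Morse inequalities~\cite[Theorems 1.5 and 1.9]{HHLS} are the following.

\begin{theorem}\label{t-morse}
Under Assumption~\ref{a-main}, for $q=0,\ldots,n-1$ and $m\to+\infty$,
\begin{align}
\dim H^q_m(\ol M,E)&\leq r\,m^{n-1}I_q+o(m^{n-1}),\label{e-weak}\\
\sum_{j=0}^q(-1)^{q-j}\dim H^j_m(\ol M,E)&\leq r\,m^{n-1}\sum_{j=0}^q(-1)^{q-j}I_j+o(m^{n-1}).\label{e-strong}
\end{align}
\end{theorem}

As in~\cite{HHLS}, it follows that $\dim H^0_m(\ol M,E)\approx m^{n-1}$ when $I_0>I_1$. This holds, for instance, if $M$ is weakly pseudoconvex and is strongly pseudoconvex at one point.

The identity \eqref{e-cartan} also recovers the statements of~\cite{HHLS} on the cohomology in the remaining weights. They are not needed for the theorems above and are proved in the Appendix.

\begin{theorem}\label{t-other}
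Under Assumption~\ref{a-main}, $H^q_m(\ol M,E)$ is finite dimensional for all $q$ and all $m\in\mathbb Z$, and it vanishes for $m<-c$.
\end{theorem}

We close this section with the example announced in Remark~\ref{r-corr}.

\begin{example}\label{ex}
Let $M$ be the unit ball of $\mathbb C^2$, with the action $(e^{i\theta}z_1,e^{2i\theta}z_2)$ and trivial $E$. On $X$ write $z_1=\sqrt{1-s}\,e^{i\theta_1}$ and $z_2=\sqrt s\,e^{i\theta_2}$. Then
\[
-\omega_0=\frac{(1-s)\,d\theta_1+s\,d\theta_2}{1+s},\qquad
\frac1{4\pi^2}\int_Xd\omega_0\wedge\omega_0=\int_0^1\frac{ds}{(1+s)^2}=\frac12 .
\]
So the integral in \eqref{e-index} is $\frac m2$ plus a constant. It cannot be an integer for two consecutive values of $m$, and hence cannot be the Euler characteristic for all large $m$. In fact $c_1(T^{1,0}X)$ is represented by $-3\,d\omega_0/2\pi$, so the constant is $\frac34$, and the circle $\{z_1=0\}$ gives $P_{-1}=\frac14$. The right side of \eqref{e-index} is thus
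\[
\frac m2+\frac34+\frac{(-1)^m}4=\Bigl\lfloor\frac m2\Bigr\rfloor+1,
\]
which is the number of monomials $z_1^az_2^b$ with $a+2b=m$.
\end{example}

\section{Preliminaries}

\subsection{Notations and a standard lemma}
From now on $(0,q)$ forms take values in $E$, which we drop from the notation, and forms of degree $-1$ are zero. We write $\Omega^{0,q}_m(\ol M)$, $\Omega^{0,q}_m(M)$ and $\Omega^{0,q}_m(X)$ for the smooth forms of weight $m$ on $\ol M$, on the open manifold $M$, and on $X$. The projection onto weight $m$ is
\[
Q_mu=\frac1{2\pi}\int_0^{2\pi}e^{-im\theta}(e^{i\theta})^*u\,d\theta .
\]
It commutes with $\ddbar$, and it preserves smoothness and compactness of supports.

For a form $u$ on $\ol M$, let $\gamma_bu$ be its restriction to $T^{0,1}X$. Then $\gamma_b\ddbar=\ddbar_b\gamma_b$. Since $T^{0,1}X$ is the kernel of $\ddbar\rho$ in $T^{0,1}M'|_X$, we have $\gamma_bu=0$ if and only if $\ddbar\rho\wedge u=0$ at every point of $X$. Extending a form from $X$ and applying $Q_m$, we see that $\gamma_b$ is surjective in each weight. Thus we have an exact sequence of complexes
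\begin{equation}\label{e-ses}
0\longrightarrow\Ker\gamma_b\longrightarrow\Omega^{0,\bullet}_m(\ol M)
\xrightarrow{\ \gamma_b\ }\Omega^{0,\bullet}_m(X)\longrightarrow0 .
\end{equation}

We shall use the classical fact that currents and smooth forms give the same Dolbeault cohomology. It does not involve the boundary.

\begin{lemma}\label{l-reg}
Let $u\in\Omega^{0,q}_m(M)$ and suppose that $u=\ddbar v$ for a current $v$ on $M$. Then $u=\ddbar v'$ for some $v'\in\Omega^{0,q-1}_m(M)$, which has compact support if $v$ does.
\end{lemma}

\begin{proof}
Choose Hermitian metrics, and let $G$ be a properly supported parametrix of the elliptic operator $\Box=\ddbar\,\ddbar^*+\ddbar^*\ddbar$ on $M$. Modulo smoothing operators, $G\ddbar\equiv G\ddbar\Box G=G\Box\ddbar G\equiv\ddbar G$. Hence $A=\ddbar^*G$ satisfies
\begin{equation}\label{e-par}
1=S+\ddbar A+A\ddbar
\end{equation}
with $S$ smoothing and properly supported. Take $v'=Q_m(Sv+Au)$.
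\end{proof}

\subsection{Set up}
Put $V=JT$ and $W=V-iT$. Since the action is holomorphic, $\ol W=i(T-iJT)$ is a holomorphic vector field. So $W$ is an invariant vector field of type $(0,1)$, and the local flow $\phi_t$ of $V$ is holomorphic and commutes with the action. The same construction on the total space of $E$ lifts $\phi_t$ to holomorphic bundle maps. Thus $\phi_t$ and $\Lie_V$ act on $E$-valued forms, commute with $\ddbar$ and preserve weights.

On $(0,q)$ forms we have
\[
\ddbar\,\iota_W+\iota_W\ddbar=\Lie_V-i\Lie_T .
\]
Indeed, both sides are derivations which commute with $\ddbar$, act as $W$ on functions, and annihilate local holomorphic sections of $E$. In weight $m$ this is \eqref{e-cartan}.

For every small $\varepsilon\geq0$ we have $V\rho<0$ on $\{\rho=-\varepsilon\}$. Hence $\phi_t$ is defined on the compact set $\{\rho\leq-\varepsilon\}$ for all $t\geq0$ and maps this set into itself. Moreover $\phi_t(\ol M)\subset M$ for $t>0$.

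Fix a Hermitian metric $h$ on $F=\bigoplus_qT^{*0,q}M'\otimes E$, and choose $c\geq0$ with $-2ch\leq\Lie_Vh\leq2ch$ on $\ol M$. Integrating along the flow gives
\begin{equation}\label{e-growth}
e^{-ct}|\xi|\leq|(\phi_t)_*\xi|\leq e^{ct}|\xi|,\qquad\xi\in F|_{\ol M},\quad t\geq0 .
\end{equation}

\section{Reduction to the boundary}\label{s-red}

In this section we prove Theorem~\ref{t-res}. We solve the $\ddbar$-equation in $\Ker\gamma_b$, first near $X$ and then in the interior.

\begin{lemma}\label{l-collar}
Let $m\in\mathbb Z$ and let $u\in\Omega^{0,q}_m(\ol M)$ satisfy $\ddbar u=0$ and $\gamma_bu=0$. There is a $v\in\Omega^{0,q-1}_m(\ol M)$, vanishing at every point of $X$, such that $u-\ddbar v$ has compact support in $M$.
\end{lemma}

\begin{proof}
For small $\varepsilon>0$, the map $(\tau,x)\mapsto\phi_\tau(x)$ identifies $[0,\varepsilon)\times X$ with an invariant neighborhood $U$ of $X$ in $\ol M$. On $U$ we have $W\tau=1$. Identify the fibers of $F$ along each flow line by means of the flow, so that $\Lie_V=\pr/\pr\tau$. Put
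\[
v(\tau,x)=\int_0^\tau e^{m(s-\tau)}(\iota_Wu)(s,x)\,ds .
\]
This is a smooth form of weight $m$ on $U$, and $(\Lie_V+m)v=\iota_Wu$. By \eqref{e-cartan},
\begin{equation}\label{e-ode}
(\Lie_V+m)(u-\ddbar v)=\ddbar\,\iota_Wu-\ddbar(\Lie_V+m)v=0 .
\end{equation}
Now $v=\tau\,\iota_Wu+O(\tau^2)$, and $\ddbar\tau\wedge u=0$ on $X$ because $\gamma_bu=0$. So at every point of $X$,
\[
\ddbar v=\ddbar\tau\wedge\iota_Wu=u-\iota_W(\ddbar\tau\wedge u)=u .
\]
Thus $u-\ddbar v$ solves the ordinary differential equation \eqref{e-ode} with zero initial value, and so vanishes on $U$. It remains to multiply $v$ by a cut-off function of $\tau$ which equals $1$ near $\tau=0$.
\end{proof}

\begin{lemma}\label{l-int}
Let $m>c$ and let $u\in\Omega^{0,q}_m(M)$ be $\ddbar$-closed with compact support. Then $u=\ddbar v'$ for some $v'\in\Omega^{0,q-1}_m(M)$ with compact support.
\end{lemma}

\begin{proof}
Choose a small $\varepsilon>0$ such that $u$ is supported in $\{\rho\leq-\varepsilon\}$. For $t\geq0$ let $u_t=e^{-mt}(\phi_t)_*u$, extended by zero outside $\phi_t(M)$. These forms are smooth, $\ddbar$-closed, of weight $m$, and supported in $\{\rho\leq-\varepsilon\}$. By \eqref{e-cartan}, $\frac d{dt}u_t=-(\Lie_V+m)u_t=-\ddbar\,\iota_Wu_t$. Hence
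\[
u-u_t=\ddbar\int_0^t\iota_Wu_s\,ds .
\]
By \eqref{e-growth}, $\sup|u_t|\leq e^{(c-m)t}\sup|u|$. So as $t\to\infty$, $u_t$ tends uniformly to $0$, and the integral converges uniformly to a continuous form $v$ with compact support in $M$. Then $u=\ddbar v$ as currents, and Lemma~\ref{l-reg} gives $v'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-res}]
Let $m>c$ and let $u\in\Ker\gamma_b$ be $\ddbar$-closed. Take $v$ from Lemma~\ref{l-collar} and apply Lemma~\ref{l-int} to $u-\ddbar v$. We get $u=\ddbar(v+v')$ with $\gamma_b(v+v')=0$. So the complex $\Ker\gamma_b$ is exact in every degree, and the long exact sequence of \eqref{e-ses} proves the theorem.
\end{proof}

\section{Index theorem}

\subsection{The quotient orbifold}
We recall the standard passage from $X$ to $Y=X/S^1$. Put $\eta=-\omega_0$. Near a point of $X$, choose holomorphic coordinates $(z,w)\in\mathbb C^{n-1}\times\mathbb C$ on $M'$ in which the nonvanishing holomorphic field $\frac12(T-iJT)$ is $\pr/\pr w$. By Assumption~\ref{a-main}, $X$ is a graph $w=\theta+i\varphi(z)$ with $\theta$ and $\varphi$ real. Then $(z,\theta)$ are the coordinates of~\cite{BRT} on $X$. In them $T=\pr_\theta$, the bundle $T^{0,1}X$ is spanned by the fields $\pr_{\ol z_j}-i\varphi_{\ol z_j}\pr_\theta$, and
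\[
\eta=d\theta-i\pr\varphi+i\ddbar\varphi,\qquad d\eta=2i\pr\ddbar\varphi .
\]

Each orbit has a neighborhood $S^1\times_\Gamma D$ in $X$, where $\Gamma$ is the finite stabilizer and $D$ is a small slice. The functions $z$ are complex coordinates on $D$, and the charts $D/\Gamma$ make $Y$ a compact complex orbifold of dimension $n-1$. For $g\neq1$, every component of $X^g$ has positive codimension, since $X$ is connected and $X^g\neq X$. So $\Gamma$ acts effectively on $D$, and freely outside a set of measure zero.

The bundle $E|_X$ descends to $Y$. Its holomorphic structure is given by local holomorphic frames $(e_k)$ with $\Lie_Te_k=0$, which are found by solving a linear differential equation in $w$. The bundle $X\times\mathbb C$ with the action $g(x,\lambda)=(gx,g\lambda)$ descends to a Hermitian line bundle $L$ on $Y$, with local holomorphic frames $e^{iw}$. As $|e^{iw}|^2=e^{-2\varphi}$, its Chern form is
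\begin{equation}\label{e-c1}
c_1(L)=\frac i\pi\pr\ddbar\varphi=\frac{d\eta}{2\pi}.
\end{equation}
A form of weight $m$ on $X$ is locally $e^{imw}\sum f_{\alpha,k}(z)\,d\ol z^\alpha\otimes e_k$, and $\ddbar_b$ acts as $\ddbar$ on the coefficients $f_{\alpha,k}$. Hence $(\Omega^{0,\bullet}_m(X),\ddbar_b)$ is the Dolbeault complex of $L^m\otimes E$ on $Y$, and Theorem~\ref{t-res} becomes
\begin{equation}\label{e-orb}
H^q_m(\ol M,E)\cong H^q(Y,L^m\otimes E),\qquad m>c .
\end{equation}

The set $X^g$ meets $S^1\times_\Gamma D$ only if $g\in\Gamma$, and the intersection is then covered $|\Gamma|$ times by $S^1\times D^g$. So for a $\Gamma$-invariant form $\beta$ with compact support in $D^g$, regarded also as a form on $X^g$,
\begin{equation}\label{e-fiber}
\frac1{|\Gamma|}\int_{D^g}\beta=\frac1{2\pi}\int_{X^g}\beta\wedge\eta .
\end{equation}

\subsection{Proof of the index formula}

\begin{theorem}[Kawasaki~\cite{Ka}]
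Let $\mathcal F$ be a holomorphic Hermitian orbifold vector bundle on a compact Hermitian complex orbifold $Y$. Let $(\chi_\nu)$ be a partition of unity subordinate to charts $D_\nu/\Gamma_\nu$. Then
\[
\sum_j(-1)^j\dim H^j(Y,\mathcal F)=\sum_\nu\frac1{|\Gamma_\nu|}\sum_{g\in\Gamma_\nu}\int_{D_\nu^g}\chi_\nu\,
\frac{\mathrm{Td}(T^{1,0}D_\nu^g)\wedge\Tr\bigl(g\,e^{\frac i{2\pi}\Theta^{\mathcal F}}\bigr)}
{\det\bigl(1-g^{-1}e^{-\frac i{2\pi}\Theta^{N_g}}\bigr)},
\]
where $N_g$ is the holomorphic normal bundle of $D^g_\nu$ and the Chern connections are used.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t-index}]
Take $\mathcal F=L^m\otimes E$. Over $D_\nu^g$, the element $g$ acts on $L$ as multiplication by the number $g$. By \eqref{e-c1},
\[
\Tr\bigl(g\,e^{\frac i{2\pi}\Theta^{\mathcal F}}\bigr)=g^m\,e^{m\frac{d\eta}{2\pi}}\wedge\Tr\bigl(g\,e^{\frac i{2\pi}\Theta^E}\bigr).
\]
Connections on $Y$ pull back to rigid connections on $X$. By \eqref{e-fiber}, the right side of Kawasaki's formula is therefore $\sum_gg^mP_g(m)$. The term $g=1$ is the integral in \eqref{e-index}, and \eqref{e-orb} completes the proof.
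\end{proof}

\section{Scaling the resolvent}\label{s-scal}

Fix Hermitian metrics $h_Y$ on $Y$ and $h_E$ on $E\to Y$. Let $\Box^{(q)}_m$ be the Kodaira Laplacian on $(0,q)$ forms on $Y$ with values in $L^m\otimes E$, taken for the dilated metric $mh_Y$. By elliptic theory on compact orbifolds~\cite{Ba}, it has discrete spectrum and its kernel is isomorphic to $H^q(Y,L^m\otimes E)$.

For $t>0$, the operator $(1+t\Box^{(q)}_m)^{-n}$ has order $-2n<-\dim_{\mathbb R}Y$. So it has a continuous kernel $K_m$ with respect to the volume form of $mh_Y$. If $dv_Y$ is the volume form of $h_Y$, then
\begin{equation}\label{e-trace}
m^{1-n}\Tr(1+t\Box^{(q)}_m)^{-n}=\int_Y\Tr K_m(y,y)\,dv_Y(y).
\end{equation}

\begin{proposition}\label{p-trace}
We have $\displaystyle\lim_{t\to\infty}\lim_{m\to\infty}m^{1-n}\Tr(1+t\Box^{(q)}_m)^{-n}=rI_q$.
\end{proposition}

\begin{proof}
Cover $Y$ by finitely many compact pieces of charts $D/\Gamma$, and let $y\in D$ lie in such a piece. Choose holomorphic coordinates $z$ centered at $y$ and a holomorphic frame of $E$, both orthonormal at $y$. Choose a holomorphic frame of $L$ of squared length $e^{-\psi}$. We can arrange that
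\[
\psi=\psi_0+O(|z|^3),\qquad\psi_0(z)=\sum_{j=1}^{n-1}a_j|z_j|^2,
\]
with bounds uniform in $y$. In the coordinates $\zeta=\sqrt m\,z$, the metric $mh_Y$, the weight $m\psi$ and the metric $h_E$ converge to the Euclidean metric, to $\psi_0(\zeta)$ and to the standard metric of $\mathbb C^r$. The convergence is in $C^\infty$ on each ball $B_R=\{|\zeta|<R\}$, uniformly in $y$. So the coefficients of $\Box^{(q)}_m$ converge in the same sense to those of the Kodaira Laplacian $\Box_y$ on $\mathbb C^r$-valued $(0,q)$ forms on $\mathbb C^{n-1}$ with weight $e^{-\psi_0}$.

\emph{Step 1. A uniform bound.} Fix $t$ and a unit vector $\xi$ in the fiber at $\zeta=0$, and put $v_m=K_m(\cdot,y)\xi$. Since $(1+t\lambda)^{-2n}\leq(1+t\lambda)^{-n}$ for $\lambda\geq0$,
\[
\norm{v_m}^2_{L^2(Y,\,mh_Y)}\leq\langle K_m(y,y)\xi\,|\,\xi\rangle\leq|v_m(0)| .
\]
On the chart, $(1+t\Box^{(q)}_m)^nv_m$ is the sum of the $\Gamma$-translates of the point mass $\xi\delta_0$. This sum is bounded in the Sobolev norm of order $-n$ on $B_{2R}$, because the real dimension is $2n-2$. The Sobolev embedding theorem and the interior elliptic estimate give, for large $m$,
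\[
|v_m(0)|\leq C\norm{v_m}_{n,B_R}\leq C'\bigl(1+\norm{v_m}_{0,B_{2R}}\bigr)\leq C''\bigl(1+|v_m(0)|^{1/2}\bigr).
\]
Here $\norm{\cdot}_{s,B}$ is the Sobolev norm of order $s$ on $B$, and the constants depend on $R$ and $t$ but not on $m$ or $y$. Hence $K_m(y,y)$ is uniformly bounded, and so are all the above norms of $v_m$.

\emph{Step 2. The limit in $m$.} Suppose that $y$ has trivial stabilizer. Then the other point masses leave every $B_R$ as $m\to\infty$. By Step 1 and the compactness of the Sobolev embedding, every subsequence of $(v_m)$ has a further subsequence which converges locally uniformly. Its limit $v$ lies in $L^2(e^{-\psi_0})$ by Fatou's lemma, and
\[
(1+t\Box_y)^nv=\xi\delta_0 .
\]
On a complete manifold all powers of a Kodaira Laplacian are essentially self-adjoint on $C^\infty_0$~\cite{Ch}. So this equation has only one solution in $L^2(e^{-\psi_0})$, namely $K_{y,t}(\cdot,0)\xi$, where $K_{y,t}$ is the kernel of $(1+t\Box_y)^{-n}$. Thus $K_m(y,y)\to K_{y,t}(0,0)$ for almost every $y$. By dominated convergence, \eqref{e-trace} tends to $\int_Y\Tr K_{y,t}(0,0)\,dv_Y$.

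\emph{Step 3. The limit in $t$.} As $t\to\infty$, the function $(1+t\lambda)^{-n}$ decreases to the characteristic function of $\{0\}$. By the spectral theorem, $\Tr K_{y,t}(0,0)$ decreases to the density $b(y)=\sum_k|f_k(0)|^2$, where $(f_k)$ is an orthonormal basis of $\Ker\Box_y$.

We compute $b(y)$ by separating variables. In one variable with weight $e^{-a|\zeta|^2}$, the harmonic $(0,0)$ forms are the entire functions in $L^2(e^{-a|\zeta|^2})$. The harmonic $(0,1)$ forms are $e^{a|\zeta|^2}\ol f\,d\ol\zeta$ with $f$ entire and in $L^2(e^{a|\zeta|^2})$. The first space is nonzero exactly when $a>0$, and the second exactly when $a<0$. In either case the density at $0$ is $|a|/\pi$. Hence $b(y)=r\pi^{1-n}|a_1\cdots a_{n-1}|$ if $q$ of the $a_j$ are negative and the others are positive, and $b(y)=0$ otherwise.

By \eqref{e-c1}, the $a_j$ have the signs of the eigenvalues of the Levi form, and $c_1(L)^{n-1}/(n-1)!=\pi^{1-n}a_1\cdots a_{n-1}\,dv_Y$ at $y$. Using \eqref{e-fiber} with $g=1$, we get
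\[
\int_Yb\,dv_Y=\frac r{2\pi\,(n-1)!}\int_{X(q)}(-1)^q\Bigl(\frac{d\eta}{2\pi}\Bigr)^{n-1}\wedge\eta=rI_q .
\]
The proposition follows by dominated convergence in $t$.
\end{proof}

\section{Holomorphic Morse inequalities}\label{s-morse}

\begin{proof}[Proof of Theorem~\ref{t-morse}]
Let $\mathcal H^j_\lambda$ be the eigenspace of $\Box^{(j)}_m$ for the eigenvalue $\lambda$. For $\lambda>0$ the complex $(\mathcal H^\bullet_\lambda,\ddbar)$ is exact, with homotopy $\lambda^{-1}\ddbar^*$. So
\[
\sum_{j=0}^q(-1)^{q-j}\dim\mathcal H^j_\lambda=\dim\ddbar\mathcal H^q_\lambda\geq0 .
\]
Multiply by $(1+t\lambda)^{-n}$ and sum over $\lambda>0$. By \eqref{e-orb} we obtain, for $m>c$ and $t>0$,
\[
\sum_{j=0}^q(-1)^{q-j}\dim H^j_m(\ol M,E)\leq\sum_{j=0}^q(-1)^{q-j}\Tr(1+t\Box^{(j)}_m)^{-n}.
\]
Divide by $m^{n-1}$, let $m\to\infty$ and then let $t\to\infty$. Proposition~\ref{p-trace} gives \eqref{e-strong}. For $q=0$ this is \eqref{e-weak}. For $q\geq1$, \eqref{e-weak} is the sum of the inequalities \eqref{e-strong} for $q$ and $q-1$.
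\end{proof}

\section{Appendix}

Here we pull forms back along the flow instead of pushing them forward.

\begin{proof}[Proof of Theorem~\ref{t-other}]
Let $\mathcal Z$ be the Fr\'echet space of $\ddbar$-closed forms in $\Omega^{0,q}_m(\ol M)$, and put $\Phi_t=e^{mt}\phi_t^*$ for $t\geq0$. By \eqref{e-cartan},
\begin{equation}\label{e-back}
\Phi_tu-u=\ddbar\int_0^t\iota_W\Phi_su\,ds,\qquad u\in\mathcal Z .
\end{equation}
So $u$ and $\Phi_1u$ define the same class in $H^q_m(\ol M,E)$. Since $\phi_1(\ol M)\subset M$, the operator $\Phi_1$ maps $\Omega^{0,\bullet}_m(M)$ into $\Omega^{0,\bullet}_m(\ol M)$.

For finiteness we follow the method of Cartan and Serre. By \eqref{e-par}, every $u\in\mathcal Z$ satisfies $u=Q_mSu+\ddbar Q_mAu$ on $M$. Hence, with $B=\Phi_1Q_mS$, the form $u-Bu$ lies in $\ddbar\,\Omega^{0,q-1}_m(\ol M)$. The operator $B:\mathcal Z\to\mathcal Z$ is continuous from the supremum norm to the $C^\infty$ topology, so it is compact. By a theorem of L.~Schwartz~\cite{Sch}, the identity minus a compact operator on a Fr\'echet space has range of finite codimension. Thus $\dim H^q_m(\ol M,E)<\infty$.

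Now let $m<-c$. By \eqref{e-growth}, $\sup|\Phi_tu|\leq e^{(m+c)t}\sup|u|$. Letting $t\to\infty$ in \eqref{e-back}, we find $u=\ddbar v$ on $M$ with $v$ continuous. By Lemma~\ref{l-reg}, $u=\ddbar v'$ with $v'\in\Omega^{0,q-1}_m(M)$. Then $\Phi_1u=\ddbar\Phi_1v'$ on $\ol M$, so the class of $u$ is zero.
\end{proof}

\begin{thebibliography}{CHT24}

\bibitem[Ba56]{Ba} W.~L.~Baily, \emph{The decomposition theorem for V-manifolds}, Amer. J. Math. \textbf{78} (1956), 862--888.

\bibitem[BRT85]{BRT} M.~S.~Baouendi, L.~P.~Rothschild and F.~Treves, \emph{CR structures with group action and extendability of CR functions}, Invent. Math. \textbf{82} (1985), 359--396.

\bibitem[Be04]{Be} R.~Berman, \emph{Bergman kernels and local holomorphic Morse inequalities}, Math. Z. \textbf{248} (2004), 325--344.

\bibitem[Bi87]{Bi} J.-M.~Bismut, \emph{Demailly's asymptotic Morse inequalities: a heat equation proof}, J. Funct. Anal. \textbf{72} (1987), 263--278.

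\bibitem[Br97]{Br} M.~Braverman, \emph{Holomorphic Morse inequalities and symplectic reduction}, arXiv:dg-ga/9705002.

\bibitem[CHT19]{CHT} J.-H.~Cheng, C.-Y.~Hsiao and I-H.~Tsai, \emph{Heat kernel asymptotics, local index theorem and trace integrals for Cauchy--Riemann manifolds with $S^1$ action}, M\'em. Soc. Math. Fr. \textbf{162} (2019); arXiv:1511.00063.

\bibitem[CHT24]{CHT2} J.-H.~Cheng, C.-Y.~Hsiao and I-H.~Tsai, \emph{Heat kernel and local index theorem for open complex manifolds with $\mathbb C^*$-action}, arXiv:2412.11037.

\bibitem[Ch73]{Ch} P.~R.~Chernoff, \emph{Essential self-adjointness of powers of generators of hyperbolic equations}, J. Funct. Anal. \textbf{12} (1973), 401--414.

\bibitem[Chi23]{Chi} Y.-L.~Chiang, \emph{Semi-classical asymptotics of Bergman and spectral kernels for $(0,q)$-forms}, arXiv:2310.08048.

\bibitem[De85]{De} J.-P.~Demailly, \emph{Champs magn\'etiques et in\'egalit\'es de Morse pour la $d''$-cohomologie}, Ann. Inst. Fourier \textbf{35} (1985), 189--229.

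\bibitem[HHLS]{HHLS} C.-Y.~Hsiao, R.-T.~Huang, X.~Li and G.~Shao, \emph{$S^1$-equivariant index theorems and Morse inequalities on complex manifolds with boundary}, arXiv:1711.05537.

\bibitem[HL16]{HL} C.-Y.~Hsiao and X.~Li, \emph{Morse inequalities for Fourier components of Kohn--Rossi cohomology of CR manifolds with $S^1$-action}, Math. Z. \textbf{284} (2016); arXiv:1506.06459.

\bibitem[Ka79]{Ka} T.~Kawasaki, \emph{The Riemann--Roch theorem for complex V-manifolds}, Osaka J. Math. \textbf{16} (1979), 151--159.

\bibitem[Kl19]{Kl} N.~Klemyatin, \emph{Dolbeault cohomology of compact complex manifolds with an action of a complex Lie group}, arXiv:1909.04075.

\bibitem[KR65]{KR} J.~J.~Kohn and H.~Rossi, \emph{On the extension of holomorphic functions from the boundary of a complex manifold}, Ann. of Math. \textbf{81} (1965), 451--472.

\bibitem[Pu18]{Pu} M.~Puchol, \emph{Holomorphic Morse inequalities for orbifolds}, Math. Z. \textbf{289} (2018); arXiv:1612.05183.

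\bibitem[Sc53]{Sch} L.~Schwartz, \emph{Homomorphismes et applications compl\`etement continues}, C. R. Acad. Sci. Paris \textbf{236} (1953), 2472--2473.

\bibitem[Wu98]{Wu} S.~Wu, \emph{A note on higher cohomology groups of K\"ahler quotients}, arXiv:math/9809192.

\end{thebibliography}

\end{document}
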